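\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\BL}{\mathbb L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
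\DeclareMathOperator{\Kos}{Kos}

\begin{document}

\title{The rescaling formula without formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a simply connected space whose cohomology ring is that of a connected space $X$, with degrees multiplied by $2k+1$. For $Y$ formal, Papadima and Suciu proved that the homotopy Lie algebra of $Y$ is the rescaled associated graded Lie algebra of $\pi_1(X)$ if and only if $H^*(X,\Q)$ is Koszul. We find the exact range in which formality can be dropped. The equivalence holds for every $Y$, over any field and with no finite type assumption, when the homology of $X$ vanishes above degree $2k+2$. For each $k$ it fails in dimension $2k+3$, even for a formal finite complex $X$ with cohomology generated in degree one. For the numerical form of the equivalence, the exact bound is $2k+1$. When $Y$ is formal and the cohomology of $X$ is generated in degree one, the formula either holds or fails by an exponentially growing amount.
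\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Rescaled spaces}
Fix an integer $k\ge1$ and put $N=2k+1$. All spaces are connected CW--complexes. For a space $X$, let $L_*(X)=\gr(\pi_1X)\otimes\Q$ be the Lie algebra of the lower central series. For a simply connected space $Y$, let $E_*(Y)=\pi_*(\Omega Y)\otimes\Q$ be the homotopy Lie algebra.

The symbol $[k]$ multiplies degrees by $N$ when applied to homology or cohomology. It multiplies degrees by $2k$ when applied to Lie algebras, enveloping algebras and graded group algebras. One calls $Y$ a \emph{$k$--rescaling} of $X$ if $H^*(Y,\Q)\cong H^*(X,\Q)[k]$ as algebras. The \emph{Rescaling Formula} is the isomorphism of graded Lie algebras
\begin{equation}\label{RF}
E_*(Y)\cong L_*(X)[k].
\end{equation}

\subsection{Earlier work}
Formula \eqref{RF} was established for fiber-type arrangements by Cohen, Cohen and Xicot\'encatl \cite{CCX}. For spaces of finite type, Papadima and Suciu \cite[Theorem B]{PS} showed that it holds whenever $H^*(X,\Q)$ is Koszul. Their main theorem \cite[Theorem A]{PS} gives the converse for \emph{formal} $Y$. In that case Koszulness follows already from the equality of the Hilbert series in \eqref{RF}. They note that $Y$ is automatically formal if $H^{>2k}(X,\Q)=0$.

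The later work known to us keeps a formality hypothesis. Denham and Suciu \cite{DS} computed $E_*(Y)$ for the formal rescalings of some non-Koszul algebras. Berglund \cite{Be} proved that a formal space is coformal exactly when its cohomology is Koszul for some weight grading. In the unrescaled setting, Positselski \cite{Po} characterized Koszulness by a $K(\pi,1)$ condition together with the vanishing of certain Massey products.

We ask whether the Rescaling Formula by itself forces Koszulness.

\subsection{The exact range}
The positive answer holds over any field $\kk$. Let $C=H_*(X,\kk)$ be the homology coalgebra. Call a simply connected space $Y$ a $k$--rescaling of $X$ over $\kk$ if $H_*(Y,\kk)\cong C[k]$ as coalgebras. Let $G_X=\gr\kk\pi_1(X)$, taken with respect to the powers of the augmentation ideal.

Let $\Cotor^{p,w}$ be the homology of the cobar construction of $C$ in length $p$ and weight $w$. In finite type, this is $\Ext_A^{p,w}(\kk,\kk)$ for $A=H^*(X,\kk)$. The coalgebra $C$ is \emph{Koszul} if $\Cotor^{p,w}=0$ for $p\ne w$. Consider three conditions.
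\begin{enumerate}
\item[(1)] $H_*(\Omega Y,\kk)$ and $G_X[k]$ have the same dimension in each degree.
\item[(2)] $H_*(\Omega Y,\kk)\cong G_X[k]$ as graded algebras.
\item[(3)] $C$ is Koszul.
\end{enumerate}
An isomorphism in (2) is one of Hopf algebras, since $G_X$ is generated in its lowest positive degree. Over $\Q$, the two sides are the enveloping algebras of the two sides of \eqref{RF}, by \cite{MM} and \cite{Q}. So over $\Q$ and in finite type, these are the three conditions of \cite[Theorem A]{PS}.

If $C$ is not Koszul, let $\omega(C)$ be the lowest weight with a nonzero off-diagonal group, and set
\[
\delta(C)=\max\{\omega(C)-p \mid \Cotor^{p,\omega(C)}\neq0\}.
\]
By Lemma~\ref{cobar} below, $C_{\delta(C)+1}\ne0$.

\begin{thm}\label{A}
Let $Y$ be any $k$--rescaling of $X$ over a field $\kk$. Neither space is assumed formal or of finite type.
\begin{enumerate}
\item[(a)] Condition {\rm(3)} implies {\rm(2)}.
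\item[(b)] If {\rm(2)} holds, then $C$ is Koszul or $\delta(C)\ge2k+2$. In particular, {\rm(2)} and {\rm(3)} are equivalent when $H_{>2k+2}(X,\kk)=0$.
\item[(c)] If $\dim H_1(X,\kk)<\infty$ and {\rm(1)} holds, then $C$ is Koszul or $\delta(C)\ge2k+1$. In particular, all three conditions are equivalent when $\dim H_1(X,\kk)<\infty$ and $H_{>2k+1}(X,\kk)=0$.
\end{enumerate}
\end{thm}

Part (a) removes the finite type hypothesis discussed in \cite[Remark 1.10]{PS}; the main point is (b). Non-formal rescalings do occur in the range of (b), see \cite[Example 4.2]{PS}. Since $\delta(C)$ does not depend on $k$, we also obtain a converse with no bound on dimension.

\begin{cor}
If, for infinitely many $k$, some $k$--rescaling of $X$ satisfies {\rm(2)}, then $H_*(X,\kk)$ is Koszul.
\end{cor}

\subsection{Counterexamples}
All the bounds in Theorem~\ref{A} are optimal, for every $k$.

\begin{thm}\label{B}
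Let $k\ge1$ and $\kk=\Q$. For each item below, there are a finite complex $X$ with non-Koszul cohomology and a finite $k$--rescaling $Y$ of $X$ with the stated properties.
\begin{enumerate}
\item[(i)] The Rescaling Formula holds, $X$ is formal of dimension $2k+3$, and $H^*(X,\Q)$ is generated in degree one.
\item[(ii)] The Rescaling Formula holds, $H^{>2k+3}(X,\Q)=0$, and $H^*(X,\Q)$ is a quadratic algebra.
\item[(iii)] Condition {\rm(1)} holds, $X$ is formal of dimension $2k+2$, and the Rescaling Formula fails.
\end{enumerate}
\end{thm}

For instance, up to dimension $4$ the Rescaling Formula is equivalent to Koszulness for all $k$ and all $Y$. In dimension $5$ it is not. We do not know whether a single space $X$ can satisfy both (i) and (ii).

\subsection{The size of the error}
For formal $Y$, condition (1) can be weakened a great deal.

\begin{thm}\label{C}
Let $Y$ be a formal $k$--rescaling of $X$, both of finite type. Suppose $H^*(X,\Q)$ is generated in degree one and is not Koszul. Then there is a constant $\gamma>1$ such that, for all large $m$,
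\[
\sum_{i\le m}\big(\dim E_i(Y)-\dim L_*(X)[k]_i\big)\ge\gamma^m .
\]
\end{thm}

Thus, for the redundant arrangements of \cite{CCX}, agreement of the ranks in all large degrees already implies Koszulness.

\subsection{Organization of the paper}
Part~\ref{p1} proves Theorems~\ref{A} and~\ref{C}. Part~\ref{p2} proves Theorem~\ref{B}.

\part{From the rescaling formula to the Koszul property}\label{p1}

The Koszul complex of $C$ starts two spectral sequences, one attached to $X$ and one to $Y$. We compare them in the lowest weight where this complex is not exact.

\section{Koszul complexes}

Let $C$ be a connected graded coalgebra over $\kk$. Put $V=C_1$, and write $\Delta_{p,q}\colon C_{p+q}\to C_p\otimes C_q$ for the components of the coproduct. Let $R=T(V)/(\im\Delta_{1,1})$. For the rational homology of a space, $R$ is the enveloping algebra of the holonomy Lie algebra $\fh$.

Let $\theta\colon R\to G$ be a map of connected graded algebras which is bijective in weight one. The \emph{Koszul complex} $K(C,G)=C\otimes G$ has differential
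\[
d(c\otimes g)=\sum c'\otimes\theta(c'')g,\qquad\text{where } \Delta_{q-1,1}(c)=\sum c'\otimes c''.
\]
The summand $C_q\otimes G_i$ has degree $q$ and weight $w=q+i$, and $d$ preserves weight. We abbreviate $K(C,R)$ to $K$. The next two lemmas are standard.

\begin{lemma}\label{low}
If $\theta$ is bijective in weights $<w$, where $w\ge1$, then
\[
H_0(K(C,G))_w=\coker\theta_w,\qquad H_1(K(C,G))_w=\ker\theta_w .
\]
In particular, $H_0(K)=\kk$ and $H_1(K)=0$.
\end{lemma}

\begin{proof}
In weight $w$ the complex ends with $C_2\otimes R_{w-2}\to V\otimes R_{w-1}\to G_w$. The cokernel of the first map is $R_w$.
\end{proof}

\begin{lemma}\label{cobar}
The coalgebra $C$ is Koszul if and only if $K$ is exact in all positive weights. Otherwise, $w=\omega(C)$ is the lowest positive weight in which $K$ is not exact, and $H_q(K)_w\cong\Cotor^{w-q+1,w}$ for $q\ge2$. Thus $\delta(C)+1$ is the largest $q$ with $H_q(K)_w\neq0$.
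\end{lemma}

\begin{proof}
Grade the cobar construction $\Omega C$ by weight minus length, so that $H_0(\Omega C)=R$. Filter the acyclic twisted tensor product $C\otimes\Omega C$ by the degree of $C$. This gives a weight-preserving spectral sequence, converging to $\kk$, with $E^2_{q,j}=H_q(C\otimes H_j(\Omega C))$. Its bottom row is $H_*(K)$.

Suppose $H_{>0}(\Omega C)$ vanishes in weights $<w$. In weight $w$, the only terms with $j>0$ are then $E^2_{0,j}=H_j(\Omega C)_w$. Hence $H_{j+1}(K)_w\cong H_j(\Omega C)_w$ for $j\ge1$. Induction on $w$ finishes the proof.
\end{proof}

\section{Two spectral sequences}

From now on $C=H_*(X,\kk)$.

\subsection{The group algebra}
Let $D$ be the cellular chain complex of the universal cover of $X$, with $X$ having one vertex. View $D$ as a complex of right $\kk\pi_1(X)$--modules. Filter it by the subcomplexes $DI^s$, where $I$ is the augmentation ideal.

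By \cite[Theorem A]{PS10}, the resulting spectral sequence has $E^1=C\otimes G_X$, and $d^1$ is the Koszul differential up to sign. The relation $d^1d^1=0$ yields a surjection $\theta_X\colon R\to G_X$, so that $E^1=K(C,G_X)$. The spectral sequence is natural in $X$ and consists of right $G_X$--modules. Its differential $d^r$ lowers degree by one and raises weight by $r-1$.

Part (a) of the next lemma is a version of a known criterion for quadraticity; compare \cite{PV} and \cite{Lee}.

\begin{lemma}\label{Xside}
\leavevmode
\begin{enumerate}
\item[(a)] If $H_2(K)$ vanishes in weights $<w$, then $\theta_X$ is bijective in weights $\le w$.
\item[(b)] Let $X''\subset X$ be a connected subcomplex with Koszul complex $K''$, such that $\theta_{X''}$ is bijective. If the image of $H_2(K'')$ generates the $R$--module $H_2(K)$, then $\theta_X$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
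Suppose $\ker\theta_X\ne0$, and let $v$ be its lowest weight. By Lemma~\ref{low}, there is a nonzero class in $E^2$ of degree $1$ and weight $v$. Represent it by $z\in D_1I^{v-1}$ with $\partial z\in I^{v+1}$. Since $I^{v+1}=\partial(D_1I^v)$, we may take $z$ to be a cycle. As $H_1(D)=0$, this cycle bounds, so its class is hit by some $d^r$ with $r\ge2$.

Therefore a class of degree $2$ and weight $<v$ supports a nonzero differential. In these weights, $K(C,G_X)=K$. This proves (a).

In case (b), the $E^2$ page for $X''$ vanishes in degree $1$. So all of $H_2(K'')$ consists of permanent cycles. The same then holds for their images and for the $G_X$--multiples of these, which is a contradiction.
\end{proof}

\subsection{The path fibration}\label{Yside}
Suppose $H_*(\Omega Y,\kk)$ is concentrated in degrees divisible by $2k$, and write it as $G_Y[k]$. The Serre spectral sequence of the path fibration has $E^2=C[k]\otimes G_Y[k]$. It consists of left $C[k]$--comodules and right $G_Y[k]$--modules. So its first differential $d^N$ is determined by the transgression $V\cong(G_Y)_1$, and equals the Koszul differential up to sign. This gives a map $\theta_Y\colon R\to G_Y$ and an identification $E^N=K(C,G_Y)$.

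A nonzero differential $d^r$ must have $r=Ni$, with $r-1$ divisible by $2k$. Hence $i=1+2kj$ for some $j\ge0$. Such a differential raises the weight in $G_Y$ by $(r-1)/2k=1+Nj$. After $d^N$, the only differentials are therefore
\begin{equation}\label{dj}
d_j\colon (q,w)\longmapsto(q-1-2kj,\;w+j),\qquad j\ge1,
\end{equation}
written in terms of degree and weight. Nothing of positive weight survives.

\subsection{Proof of Theorem~\ref{A}}
(a) Assume $C$ is Koszul. Then $\theta_X$ is bijective, by Lemmas~\ref{cobar} and~\ref{Xside}(a).

Adams' cobar construction \cite{Ad}, filtered by length, gives a multiplicative spectral sequence converging to $H_*(\Omega Y,\kk)$. It starts from the groups $\Cotor^{p,w}$, placed in degree $Nw-p$. Only $p=w$ occurs, in the even degree $2kp$. So the spectral sequence collapses, and each degree lies in a single filtration. Thus $H_*(\Omega Y,\kk)\cong R[k]$, by an isomorphism which is the identity on $V$.

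\smallskip
(b) and (c). Under either hypothesis, \S\ref{Yside} applies. Put $K_Y=K(C,G_Y)$, and assume $C$ is not Koszul. If $K_Y$ were exact in all positive weights, Lemma~\ref{low} would give $K_Y=K$, contradicting Lemma~\ref{cobar}. Let $w$ be the lowest positive weight in which $K_Y$ has homology.

By \eqref{dj}, no class of weight $w$ is hit. So each nonzero one supports a differential, and has degree at least $N\ge3$. By Lemma~\ref{low}, $\theta_Y$ is bijective in weights $\le w$. Hence $K_Y=K$ in these weights, $w=\omega(C)\ge N$, and
\begin{equation}\label{van}
H_q(K)_w=0\qquad\text{for } q<N.
\end{equation}
By Lemma~\ref{Xside}(a), $\theta_X$ is bijective in weights $\le w+1$.

Classes of weight $w$ and degree $N$ or $N+1$ can support only $d_1$. Classes of weight $w+1$ and degree $0$ or $1$ support no differential, and can be hit only by $d_1$. In view of Lemma~\ref{low}, $d_1$ gives isomorphisms
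\begin{equation}\label{key}
H_N(K)_w\cong\coker(\theta_Y)_{w+1},\qquad H_{N+1}(K)_w\cong\ker(\theta_Y)_{w+1}.
\end{equation}

Assume (2). The algebra $G_X$ agrees with the quadratic algebra $R$ through weight $w+1>2$. So it has no minimal generator or relation of weight $w+1$. These are counted by $\Tor_1$ and $\Tor_2$, so the same holds for the isomorphic algebra $G_Y$. Both groups in \eqref{key} thus vanish. By \eqref{van} and Lemma~\ref{cobar}, $\delta(C)+1\ge N+2$.

Assume (1), with $\dim V<\infty$. Then $(G_Y)_{w+1}$ and $R_{w+1}$ have the same finite dimension, so the two groups in \eqref{key} have equal dimension. If $H_q(K)_w$ vanished for all $q\ge N+1$, it would vanish for all $q$. Hence $\delta(C)+1\ge N+1$.

The last assertions of (b) and (c) follow, because $C_{\delta(C)+1}\neq0$. \qed

\section{Growth of the error}

In this section $\kk=\Q$, and $A=H^*(X,\Q)$ is of finite type and generated in degree one. In particular, $A$ is finite-dimensional.

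\begin{lemma}\label{inf}
If $H_*(K)$ is finite-dimensional, then $A$ is Koszul.
\end{lemma}

\begin{proof}
Choose $m$ larger than all weights of $H_*(K)$. The projection of $K$ onto its part of weight $<m$ is a quasi-isomorphism of complexes of $R$--modules. The ideal $\fb=\fh_{\ge m}$ acts trivially on that part. Since $K$ is a bounded complex of free $U\fb$--modules, we get
\[
H_*(K\otimes_{U\fb}\Q)\cong H_*(K)\otimes H_*(\fb).
\]
So $H_p(\fb)=0$ for large $p$. As $\fh/\fb$ is finite-dimensional, the Hochschild--Serre spectral sequence shows that $R$ has finite global dimension, say $e$.

Let $f$ be the top degree of $H_*(K)$, and consider the spectral sequence
\[
\Tor^R_p(H_q(K),\Q)\Longrightarrow H_{p+q}(K\otimes_R\Q)=C_{p+q}.
\]
The module $H_f(K)$ contains a trivial submodule $\Q$, and $\Tor_e^R$ is left exact. So the corner term $(p,q)=(e,f)$ is nonzero, whence $C_{e+f}\ne0$. On the other hand, the canonical algebra map $H^*(\fh)\to A$ is onto, since it is onto in degree one. Thus $A^{>e}=0$ and $f=0$. Now apply Lemma~\ref{cobar}.
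\end{proof}

\subsection{Proof of Theorem~\ref{C}}
As $Y$ is formal, \cite[Lemma 3.2]{PS} provides a map from $Y$ to the coformal rational space with homotopy Lie algebra $\fh[k]$. This map is onto on rational homotopy, and its twisting cochain is the projection $C\to V\subset R$. So its homotopy fiber $\Phi$ has $H_*(\Phi,\Q)\cong H_*(K)$, up to regrading. Since $L_*(X)$ is a quotient of $\fh$,
\[
\dim E_i(Y)-\dim L_*(X)[k]_i\ \ge\ \dim E_i(\Phi).
\]

The map $\Phi\to Y$ is injective on rational homotopy, and $Y$ has finite rational category. By the Mapping Theorem \cite[\S28]{FHT}, so does $\Phi$. For a simply connected space of finite type and finite rational category, either the rational homotopy and homology are both finite-dimensional, or the partial sums of the homotopy ranks grow exponentially \cite[\S\S32--33]{FHT}. Lemma~\ref{inf} excludes the first case. \qed

\part{Non-Koszul spaces satisfying the rescaling formula}\label{p2}

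From now on $\kk=\Q$ and $n=2k+3=N+2$. We build $X$ so that, in positive weights, $H_*(K)$ is a free $R$--module on two classes, of degrees $n$ and $2$. We then build $Y$ so that $d_1$ takes one class to the other.

The class of degree $2$ is a nonlinear syzygy of high weight. Algebras with such late syzygies go back to Roos \cite{Ro}. The difficulty here is to realize one by a finite complex, without creating new relations in $L_*(X)$.

\section{Amalgams and unions of tori}

\subsection{Amalgams}\label{nf}
Let $\fg_0$ be a common subalgebra of Lie algebras $\fg'$ and $\fg''$. The enveloping algebra of $\fg'*_{\fg_0}\fg''$ is a free $U\fg_0$--module. A basis consists of the alternating products of nontrivial Poincar\'e--Birkhoff--Witt monomials in complements of $\fg_0$; see \cite{Co}. In particular, the factors embed in the amalgam.

Suppose subalgebras $\fb'\subset\fg'$ and $\fb''\subset\fg''$ meet $\fg_0$ in the same subalgebra $\fb_0$. Choosing compatible complements shows that $\fb'*_{\fb_0}\fb''$ embeds in $\fg'*_{\fg_0}\fg''$.

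\begin{lemma}\label{amC}
Let $C$ be the pushout of homology coalgebras $C'$ and $C''$ along a subcoalgebra $\Q\oplus V_0$, with $V_0$ in degree one. Suppose the free Lie algebra $\BL(V_0)$ embeds in both holonomy Lie algebras $\fh'$ and $\fh''$. Then $\fh=\fh'*_{\BL(V_0)}\fh''$, and for $q\ge2$,
\[
H_q(K)=\big(H_q(K')\otimes_{R'}R\big)\oplus\big(H_q(K'')\otimes_{R''}R\big).
\]
\end{lemma}

\begin{proof}
The first claim is read off from the presentations. The algebra $R$ is free over $R'$, $R''$ and $T(V_0)$. So $K(\Q\oplus V_0,R)$ has homology only in degree $0$. Now use the Mayer--Vietoris sequence of the complexes $K(-,R)$.
\end{proof}

The topological counterpart is classical; compare \cite{Le}.

\begin{lemma}\label{amY}
Let $Y_1\leftarrow Y_0\to Y_2$ be maps of simply connected spaces which are injective on rational homotopy. Then the homotopy pushout has homotopy Lie algebra $E_*(Y_1)*_{E_*(Y_0)}E_*(Y_2)$.
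\end{lemma}

\begin{proof}
Model the maps by free extensions of differential graded Lie algebras, with enveloping algebras $U_0\subset U_1,U_2$. The pushout is modeled by $U=U_1*_{U_0}U_2$. Filter $U$ by the number of factors. The successive quotients are sums of alternating tensor products, over $U_0$, of the semifree modules $U_i/U_0$.

The homology $HU_i/HU_0$ is free over $HU_0$, by Poincar\'e--Birkhoff--Witt. By the K\"unneth formula, the homology of each quotient is the corresponding quotient for $HU_1*_{HU_0}HU_2$. All these classes are represented by products of cycles, so the spectral sequence collapses. Thus $HU_1*_{HU_0}HU_2\cong HU$, and we take primitives.
\end{proof}

\subsection{Unions of tori}
A \emph{union of tori} is a finite complex covered by tori, any two of which meet in a common closed subgroup.

\begin{lemma}\label{formal}
A union of tori whose cohomology algebra $A$ is generated in degree one is formal.
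\end{lemma}

\begin{proof}
Triangulate the tori compatibly by rational linear simplices. A class in $A^1$ has a unique invariant representative on each torus, and these agree on the overlaps. We obtain an algebra map from $\bigwedge A^1$ to the closed polynomial forms.

An element which vanishes in $A$ gives an exact invariant form on each torus, hence the zero form. So the map factors through $(A,0)$, and induces the identity in cohomology.
\end{proof}

\subsection{A linear relation among free generators}\label{cycle}
We need loops which satisfy one linear relation in homology, and no further relation in the holonomy Lie algebra. Deriving a relation from local commutation relations is a device familiar from \cite{DL} and \cite{Sl}. The loops around a single cycle satisfy the infinite family of relations of \cite{DL}. To avoid these, we glue two cycles together.

Let $\Gamma$ be the cycle with $2n$ vertices $e_i,f_i$ ($i\in\Z/n$), where $f_i$ is adjacent to $e_i$ and $e_{i+1}$. Let $\fr$ be the Lie algebra generated by the vertices, with adjacent ones commuting. Put
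\[
y_i=e_i-f_i,\qquad u_i=e_{i+1}-f_i,\qquad \sigma=\sum y_i=\sum u_i .
\]
Killing all $f_i$ maps $\fr$ onto the free Lie algebra on the $e_i$. So the subalgebras $\langle y\rangle$ and $\langle u\rangle$ are free on the $y_i$ and on the $u_i$, respectively.

\begin{lemma}\label{meet}
In $\fr$, we have $\langle y\rangle\cap\langle u\rangle=\Q\sigma$.
\end{lemma}

\begin{proof}
Suppose $p(y_1,\dots,y_n)=p'(u_0,\dots,u_{n-1})$ in $U\fr$, for noncommutative polynomials $p,p'$, homogeneous of degree $\nu$. Killing the $f_i$ gives $p=p'$. Let $\kappa(v)$ be the coefficient of the word $v$ in $p(e_1,\dots,e_n)$. It is enough to show that $\kappa$ is constant, since then $p(y)$ is a multiple of $\sigma^\nu$.

Let $\beta$ be a word in $e_j,e_{j+1}$. Let $\alpha$ be a word not ending in one of these letters, and $\gamma$ a word not beginning with one. Comparing the coefficients of the monomial $\alpha f_j\beta\gamma$ in $U\fr$ gives
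\begin{equation}\label{ins}
\sum_{\beta=\beta_1\beta_2}\kappa(\alpha\beta_1e_j\beta_2\gamma)=\sum_{\beta=\beta_1\beta_2}\kappa(\alpha\beta_1e_{j+1}\beta_2\gamma).
\end{equation}
Take $\beta$ empty. We find that $\kappa$ is unchanged by a \emph{move}: replacing a letter $e_j$ by $e_{j\pm1}$, when neither the old nor the new letter equals an adjacent letter of the word.

Call a word \emph{proper} if its consecutive letters are distinct. We claim that two proper words of equal length and with the same last letter $e$ are related by moves fixing that last letter. Use induction on the length. The letters other than $e$ form a path in $\Z/n$. To move the penultimate letter one step along this path, first use induction to make the letter before it differ from both its old and its new value. Once the penultimate letters agree, induction applies again. This proves the claim.

The same preparation allows the last letter to be moved. Hence $\kappa$ is constant on proper words. Constants satisfy \eqref{ins}, so we may assume that $\kappa$ vanishes on proper words.

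Now induct on the number of pairs of equal consecutive letters. Write a non-proper word as $\alpha e^r\gamma$, where $r\ge2$, $\alpha e$ is proper, and $\gamma$ does not begin with $e$. Choose a neighbor $e'$ of $e$ in $\Z/n$ with which $\gamma$ does not begin. By the claim, we may assume that $\alpha$ does not end in $e'$. Then \eqref{ins}, with $\beta=e^{r-1}$, reads
\[
r\,\kappa(\alpha e^r\gamma)=\sum_{i=0}^{r-1}\kappa(\alpha e^ie'e^{r-1-i}\gamma).
\]
The words on the right have fewer equal pairs. So $\kappa(\alpha e^r\gamma)=0$.
\end{proof}

\begin{prop}\label{Z}
There is a two-dimensional union of tori $Z$, with Koszul cohomology, containing circle subgroups $y_1,\dots,y_{2n}$ which meet only at the base point, such that:
\begin{enumerate}
\item[(a)] their classes span a subspace $V_0\subset H_1(Z,\Q)$, with the single relation $\sum y_i=0$;
\item[(b)] the free Lie algebra $\fd=\BL(V_0)$ embeds in the holonomy Lie algebra $\fq$ of $Z$.
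\end{enumerate}
\end{prop}

\begin{proof}
Let $T_\Gamma$ be the union of the coordinate $2$--tori indexed by the edges of $\Gamma$. Its cohomology is defined by quadratic monomials, hence is Koszul \cite{Fr}. Its holonomy Lie algebra is $\fr$. Realize the $y_i$ and $u_i$ as circle subgroups, and glue two copies of $T_\Gamma$ along the wedge of the circles $u_i$. Call the result $Z$.

By Lemmas~\ref{amC} and~\ref{cobar}, $H^*(Z,\Q)$ is Koszul and $\fq=\fr*_{\langle u\rangle}\fr$. By Lemma~\ref{meet} and \S\ref{nf}, the amalgam $\langle y\rangle*_{\Q\sigma}\langle y\rangle$ embeds in $\fq$. This amalgam is the free Lie algebra on its degree one part. Let $y_{n+1},\dots,y_{2n}$ be the circles $y_i$ of the second copy, with orientations reversed.
\end{proof}

\section{The space $X$}

\subsection{Square-zero extensions}
Let $T$ be the $n$--torus. Let $\fa=H_1(T,\Q)$, with basis $x_1,\dots,x_n$, and let $\Lambda=H^*(T,\Q)$, with dual generators $\xi_j$. Put $S=U\fa=\Q[x_1,\dots,x_n]$, with maximal graded ideal $\fm$. Write $\Kos=\bigwedge\fa\otimes S$ for the Koszul resolution of $\Q$.

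Let $M$ be a finite-dimensional $\Lambda$--module in positive degrees, and set $W_i=(M^{i+1})^*$. The associated linear complex is $B=W\otimes S$, with differential $\partial=\sum_j\xi_j^*\otimes x_j$, where $\xi_j^*$ is the transpose of multiplication by $\xi_j$. Put $P=H_0(B)$.

\begin{lemma}\label{sq}
The square-zero extension $\Lambda\ltimes M$ has holonomy Lie algebra $\fa\ltimes\BL(P)$. For $q\ge2$, its Koszul complex has $H_q(K)=H_{q-1}(B)\otimes_SR$.
\end{lemma}

\begin{proof}
The holonomy Lie algebra is generated by $\fa\oplus W_0$. Its relations say that $\fa$ is abelian and that $\partial W_1=0$, with $S$ acting through $\ad$. This is a presentation of $\fa\ltimes\BL(P)$.

The complex $K$ contains $\Kos\otimes_SR$, with quotient $B\otimes_SR$ shifted up by one. Since $R$ is free over $S$, the second claim follows.
\end{proof}

\subsection{The class of degree $n$}
Fix $c\in\{1,2\}$. We define a finite complex $X'\supset T$, depending on $c$.

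If $c=1$, let $X'$ be the $n$--skeleton of $T\times S^1$.

If $c=2$, remove from $T\times S^1$ a small open ball, disjoint from $T\times1$ and from the graphs of the $n$ coordinate functions $T\to S^1$. Then attach $n$ cylinders $T\times[0,1]$, the $j$-th one joining $T\times1$ to the $j$-th graph.

\begin{lemma}\label{top}
We have $H^*(X',\Q)=\Lambda\ltimes M'$, and this algebra vanishes above degree $n$. The linear complex $B'$ of $M'$ has homology only in degrees $0$ and $n-1$. The module $P'=H_0(B')$ is killed by $\fm^c$. The module $H_{n-1}(B')$ is free on a cycle $\zeta$ whose coefficients have degree $c$.
\end{lemma}

\begin{proof}
If $c=1$, then $B'$ is the truncation $\Kos_{\le n-1}$, and all is clear.

Let $c=2$. On homology, the two ends of the $j$-th cylinder differ by $\alpha\mapsto\pm\,\iota_j\alpha\otimes[S^1]$, where $\iota_j$ is contraction with $\xi_j$. The map
\[
\iota=(\iota_1,\dots,\iota_n)\colon \big({\textstyle\bigwedge^i}\fa\big)^{\oplus n}\longrightarrow{\textstyle\bigwedge^{i-1}}\fa
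\]
is onto for $1\le i\le n$, and bijective for $i=n$. Projecting $T\times S^1$ to $T$ defines a map $X'\to T\times\bigvee^nS^1$. By the Mayer--Vietoris sequences, this map identifies $H_*(X',\Q)$ with the subcoalgebra $\bigwedge\fa\oplus\ker\iota$. This proves the first sentence, and gives an exact sequence of complexes
\[
0\to B'\to\Kos^{\oplus n}\xrightarrow{\ \iota\ }\Kos_{\le n-1}\to0,
\]
in which $\iota$ lowers homological degree by one.

The connecting homomorphism raises polynomial degree by one. So $P'$ lives in polynomial degrees $0$ and $1$, the module $H_{n-1}(B')$ is free on one generator of polynomial degree $2$, and there is no other homology.
\end{proof}

\subsection{The class of degree $2$}
Put $s=n+c$. For $1\le i\le2n$, let $\ell_i\subset T$ be the circle subgroup with class $\ell_i=x_1+\min(i,s)\,x_2$. Exactly $s$ pairwise non-proportional linear forms occur. Let $\Pi$ be their product.

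Define $X$ by attaching to $X'\vee Z$ a torus $\ell_i\times y_i$ along $\ell_i\vee y_i$, for each $i$. Let $X''\subset X$ be the subcomplex obtained by using $T$ in place of $X'$.

The class $r_i$ of the $i$-th new torus has reduced coproduct $\ell_i\wedge y_i$. So $C=H_*(X,\Q)$ is the pushout, along $\Q\oplus V_0$, of $H_*(Z,\Q)$ and the dual of $\Lambda\ltimes M$. Here $M=M'\oplus M''$, and $M''$ is the module whose linear complex is
\[
B''\colon\quad \bigoplus_i r_iS\longrightarrow V_0\otimes S,\qquad r_i\mapsto y_i\otimes\ell_i .
\]
An element $\sum r_ig_i$ is a cycle exactly when $\ell_ig_i$ is independent of $i$. Hence $H_1(B'')$ is free on
\[
\rho=\sum_i r_i\,\Pi/\ell_i ,
\]
whose coefficients have degree $s-1$. Put $B=B'\oplus B''$, $P''=H_0(B'')$ and $P=P'\oplus P''$.

\begin{prop}\label{X}
The algebra $A=H^*(X,\Q)$ vanishes above degree $n$, is generated in degree one, and is not Koszul. If $c=1$, then $X$ is formal. If $c=2$, then $A$ is quadratic. In both cases,
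\[
L_*(X)=\fh=\big(\fa\ltimes\BL(P)\big)*_{\fd}\fq .
\]
\end{prop}

\begin{proof}
The space $V_0$ embeds in $P''$, so $\fd$ embeds in $\fa\ltimes\BL(P)$. Lemmas~\ref{amC} and~\ref{sq} and Proposition~\ref{Z} give the formula for $\fh$, as well as
\[
H_*(K)=\Q\oplus\rho R\oplus\zeta R .
\]
Here $\rho$ has degree $2$ and weight $n+c+1$, while $\zeta$ has degree $n$ and weight $n+c$. By Lemma~\ref{cobar}, $A$ is not Koszul, $\omega(C)=n+c$, and $\delta(C)=n-1=2k+2$.

Since $A^{>n}=0$, the generators of $A$ have degree at most $n<\omega(C)$. So they have degree one. The minimal relations then have degree at most $n+1$, so they are quadratic if $c=2$. If $c=1$, then $X$ is a union of tori, and is formal by Lemma~\ref{formal}.

The same computation applies to $X''$, with $M'=0$. Its cohomology is generated in degree one, and $H_2(K'')$ is generated by $\rho$. Being a union of tori, $X''$ is formal. For a formal space of finite type, $L_*$ is the holonomy Lie algebra (see \cite[\S2.2]{PS}), so $\theta_{X''}$ is bijective. By Lemma~\ref{Xside}(b), $\theta_X$ is bijective too. That is, $L_*(X)=\fh$.
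\end{proof}

\section{The space $Y$}

\begin{lemma}\label{phi}
There is an $S$--linear chain map $\varphi\colon B'\to B''$, lowering homological degree by $N$, such that $\varphi(\zeta)=\rho$. Its matrix entries are forms of degree $N+1$.
\end{lemma}

\begin{proof}
The complex
\[
0\to S\xrightarrow{\ \zeta\ }B'_{n-1}\to\dots\to B'_0
\]
is a free resolution of the finite length module $P'$. Since $\Ext^i_S(P',S)=0$ for $i<n$, its dual is a resolution of $\Ext^n_S(P',S)=S/J$, where $J$ is generated by the coefficients of $\zeta$. This module is killed by $\fm^c$, so $\fm^c\subset J$. In particular, the coefficients of $\rho$ lie in $J$.

The identity of $S$ therefore lifts to a homogeneous chain map from the complex of free modules $(B''_0)^*\to(B''_1)^*\xrightarrow{\rho^*}S$ to this resolution. Let $\varphi$ be the transpose. It takes $B'_{n-1}$ to $B''_1$ and $B'_{n-2}$ to $B''_0$, and its entries have degree $s-1-c=N+1$.
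\end{proof}

\subsection{A twisted model}\label{twist}
Give each $x_j$ degree $2k$, and give $W_i$ degree $N(i+1)-1$. Then $\partial$ has degree $-1$. So does $\varphi$, because $2k(N+1)-N^2=-1$.

Let $F$ be the differential graded $S$--module $W\otimes S$, with differential $\partial+(-1)^i\varphi$ on $B'_i$ and $\partial$ on $B''$. Let $Y_1$ be the simply connected rational space with Quillen model
\[
\fg=\fa[k]\ltimes\BL(F).
\]
Semidirect products of this shape occur in \cite{DS}. The twist $\varphi$ is what removes the unwanted homotopy here.

\begin{prop}\label{Y1}
We have $E_*(Y_1)=\big(\fa\ltimes\BL(P)\big)[k]$ and $H^*(Y_1,\Q)=(\Lambda\ltimes M)[k]$.
\end{prop}

\begin{proof}
Consider the exact sequence $0\to B''\to F\to B'\to0$. Its connecting map takes $H_{n-1}(B')$ isomorphically onto $H_1(B'')$, and is zero on $P'$. So $H(F)$ is an extension of $P'$ by $P''$. Since $N\ge3$, the map $\varphi$ vanishes on $B'_0$ and $B'_1$. The inclusion $B_0\subset F$ therefore induces an $S$--linear map $P\to H(F)$, which is an isomorphism by the five lemma. In characteristic zero, $H(\BL(F))=\BL(H(F))$. This computes $H(\fg)=E_*(Y_1)$.

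Write $\Sigma$ for suspension. The inclusion of $\Q\oplus\Sigma F$ in the Chevalley--Eilenberg coalgebra of $\BL(F)$ is an $\fa$--equivariant quasi-isomorphism of coalgebras. So the Chevalley--Eilenberg coalgebra of $\fg$ is quasi-isomorphic to its subcoalgebra $\bigwedge(\Sigma\fa[k])\otimes(\Q\oplus\Sigma F)$. Dually, $H^*(Y_1,\Q)$ is the square-zero extension of $\Lambda[k]$ by $\Ext_S(\Sigma F,\Q)$.

The module $F$ is semifree, and its differential takes values in $\fm F$. Hence $\Ext_S(\Sigma F,\Q)=(\Sigma W)^*$. The class $\xi_j$ acts by the transpose of the coefficient of $x_j$ in the linear part of the differential. (This holds up to signs depending only on the degree, which do not change the isomorphism type.) The entries of $\varphi$ have degree $N+1>1$, so this linear part is $\partial$. The module is therefore $M[k]$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}, parts (i) and (ii)}
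Take the space $X$ of Proposition~\ref{X}, with $c=1$ for (i) and $c=2$ for (ii).

Let $Y_2$ be a rational space which is a $k$--rescaling of $Z$; see \cite[\S4.1]{PS} for existence. By the proof of Theorem~\ref{A}(a), $E_*(Y_2)=\fq[k]$, compatibly with the identification in lowest degree. Let $Y_0$ be a wedge of $N$--spheres with $H_N(Y_0,\Q)=V_0$. The inclusions of $V_0$ define maps $Y_1\leftarrow Y_0\to Y_2$. They are injective on rational homology, and also on rational homotopy, since $E_*(Y_0)=\fd[k]$.

Let $Y$ be the homotopy pushout. By the Mayer--Vietoris sequence and Proposition~\ref{Y1}, $H_*(Y,\Q)\cong C[k]$ as coalgebras. By Lemma~\ref{amY} and Propositions~\ref{Y1} and~\ref{X},
\[
E_*(Y)=\big((\fa\ltimes\BL(P))*_{\fd}\fq\big)[k]=L_*(X)[k].
\]
Finally, $Y$ is simply connected with finite-dimensional rational homology, so it has the rational homotopy type of a finite complex. \qed

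\begin{remark}
In case (i), the stronger Malcev Formula of \cite{PS} holds as well. Indeed, $X$ is formal, so $\pi_1(X)\otimes\Q$ is the exponential group of the completion of $L_*(X)$. By \eqref{RF} and \cite[Theorem 6.2]{PS}, this is the completion of $[\Omega S^{2k+1},\Omega Y]$. So the Malcev Formula does not imply Koszulness either.
\end{remark}

\subsection{Proof of Theorem~\ref{B}, part (iii)}
We play two examples from \cite{PS} against each other. Let $X$ be the wedge of the $N$--skeleton of the $(N+1)$--torus with $S^1\vee S^1\vee S^{N+1}$. This space is formal, of dimension $2k+2$. Its cohomology is not generated in degree one, hence is not Koszul.

Put $u=t^{2k}$. The holonomy Lie algebra of $X$ is the free product of an abelian Lie algebra of dimension $N+1$ and a free Lie algebra of rank two. So the Hilbert series of $G_X[k]$ has inverse $(1-u)^{N+1}-2u$.

Let $Y'$ be the fat wedge of $N+1$ copies of $S^N$. Let
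\[
Y''=(S^N\vee S^N)\cup_{\ad_x^{N+1}(y)}e^{N(N+1)},
\]
where $x$ and $y$ are the classes of the two spheres. Then $Y=Y'\vee Y''$ is a $k$--rescaling of $X$.

Write $P_{\Omega Y}$ for the Poincar\'e series of $\Omega Y$. By \cite[Example 8.5]{PS},
\[
P_{\Omega Y'}^{-1}=(1-u)^{N+1}-u^{N+2}.
\]
The attaching element of $Y''$ has leading word $x^{N+1}y$, which does not overlap itself. So it is strongly free in the sense of Anick \cite{An}, and
\[
P_{\Omega Y''}^{-1}=1-2u+u^{N+2}.
\]
The loop space homology of a wedge is the free product of those of its summands. Hence
\[
P_{\Omega Y}^{-1}=P_{\Omega Y'}^{-1}+P_{\Omega Y''}^{-1}-1=(1-u)^{N+1}-2u .
\]
Thus (1) holds. The Rescaling Formula fails, by Theorem~\ref{A}(b). \qed

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. USA 42 (1956), 409--412.

\bibitem{An} D. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra 78 (1982), 120--140.

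\bibitem{Be} A. Berglund, \emph{Koszul spaces}, Trans. Amer. Math. Soc. 366 (2014), 4551--4569.

\bibitem{CCX} D. Cohen, F. Cohen, M. Xicot\'encatl, \emph{Lie algebras associated to fiber-type arrangements}, Int. Math. Res. Not. (2003), 1591--1621.

\bibitem{Co} P.~M. Cohn, \emph{On the free product of associative rings}, Math. Z. 71 (1959), 380--398.

\bibitem{DS} G. Denham, A. Suciu, \emph{On the homotopy Lie algebra of an arrangement}, Michigan Math. J. 54 (2006), 319--340.

\bibitem{DL} W. Dicks, I. Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. 127 (1999), 343--348.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{Fr} R. Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand. 37 (1975), 29--39.

\bibitem{Lee} P. Lee, \emph{The pure virtual braid group is quadratic}, arXiv:1110.2356.

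\bibitem{Le} J.-M. Lemaire, \emph{Alg\`ebres connexes et homologie des espaces de lacets}, Lecture Notes in Math. 422, Springer, 1974.

\bibitem{MM} J. Milnor, J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{PS} S. Papadima, A. Suciu, \emph{Homotopy Lie algebras, lower central series and the Koszul property}, Geom. Topol. 8 (2004), 1079--1125.

\bibitem{PS10} S. Papadima, A. Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. 362 (2010), 2685--2721.

\bibitem{Po} L. Positselski, \emph{Koszulity of cohomology $=K(\pi,1)$-ness $+$ quasi-formality}, arXiv:1507.04691.

\bibitem{PV} L. Positselski, A. Vishik, \emph{Koszul duality and Galois cohomology}, Math. Res. Lett. 2 (1995), 771--781.

\bibitem{Q} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra 10 (1968), 411--418.

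\bibitem{Ro} J.-E. Roos, \emph{Commutative non-Koszul algebras having a linear resolution of arbitrarily high order}, C. R. Acad. Sci. Paris S\'er. I 316 (1993), 1123--1128.

\bibitem{Sl} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. 33 (2020), 1--56.

\end{thebibliography}

\end{document}
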